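\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\oS}{\overline{\mathscr{S}}}
\newcommand{\1}{\mathbf{1}}
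\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ca}{\mathfrak{c}}
\newcommand{\bc}{\mathfrak{bc}}
\newcommand{\eps}{\varepsilon}

\title{Continuous-time duality of causal distributionally robust optimization for arbitrary reference models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distributionally robust optimization on continuous path space, with models penalized by a causal transport cost of Cameron--Martin type. Jiang identified the dual value with the solution of a path-dependent Hamilton--Jacobi--Bellman equation, assuming that the reference model is a non-atomic diffusion and that the equation has a smooth solution. We remove both assumptions. For every reference law and every upper semi-analytic payoff with an integrable lower bound, the dual value is the least initial value of a generalized supersolution. For lower semicontinuous payoffs it is also the limit of an explicit recursion, and the causal and bi-causal problems have the same value. For Lipschitz payoffs and quadratic cost, the recursion converges at first order, and we find the optimal constant. Examples show that the semicontinuity and the lower bound cannot be dropped. Finally, we extend the duality to general measurable costs.
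\end{abstract}

\section{Introduction}

No stochastic model is exact, so a price or a risk figure should come with a bound on how far it can move under nearby models. Distributionally robust optimization (DRO) supplies such a bound. For stochastic processes, it is natural to regard a model as nearby if it can be obtained from the reference model cheaply and without looking into the future. This leads to the problem studied by \citet{J}:
\begin{equation*}
V_\star=\sup_{\nu}\{E_\nu[f]-L(\cT_\star(\mu,\nu))\},\qquad
\cT_\star(\mu,\nu)=\inf_{\pi\in\Pi_\star(\mu,\nu)}E_\pi[c(X,Y)].
\end{equation*}
Here $\mu$ is the reference law, $f$ is a payoff, $L$ is a convex penalty, and $\star\in\{\ca,\bc\}$ selects causal or bi-causal couplings.

Jiang showed that $V_\ca=\inf_\lambda\{L^*(\lambda)+U(\lambda)\}$ and gave a dynamic description of $U$. In discrete time this description is a recursion, valid for every $\mu$ and for upper semi-analytic $f$. The continuous-time result \citep[Theorem 5.1]{J} is conditional. It takes $c$ to be the squared Cameron--Martin norm, $\mu$ the law of a strongly well-posed SDE with non-atomic marginals, and $f$ continuous with quadratic growth. It then \emph{assumes} that a path-dependent Hamilton--Jacobi--Bellman (HJB) equation has a smooth solution with a Lipschitz gradient. The identity $V_\ca=V_\bc$ is obtained if, in addition, $U$ is differentiable \citep[Proposition 5.3]{J}. A smooth solution can fail to exist even for constant coefficients and a smooth bounded payoff, see Example~\ref{ex-kink}.

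In this paper, we give a continuous-time theory with no assumption on $\mu$. It covers degenerate diffusions, fractional Brownian motion, rough volatility models and empirical measures alike. The cost is $c(x,y)=\int_0^T\ell(\dot y_t-\dot x_t)\md t$, with $\ell$ convex and superlinear. Our results are as follows.
\begin{enumerate}[(a)]
\item For every upper semi-analytic $f$ with an integrable lower bound, $U(\lambda)$ is the \emph{minimum} of $w(0)$ over generalized supersolutions $w$ of the HJB equation that dominate the payoff. For bounded continuous $f$, it is both the infimum over classical supersolutions and the supremum over classical subsolutions (Theorem~\ref{thm-main}).
\item For lower semicontinuous $f$, we have $V_\ca=V_\bc$ (Theorem~\ref{thm-bc}). This is false for upper semicontinuous $f$.
\item For lower semicontinuous $f$, $U(\lambda)$ is the limit of an $N$-step recursion (Theorem~\ref{thm-rec}). For the Cameron--Martin cost and $K$-Lipschitz $f$, the error is at most $K^2T/(2\lambda N)$, and the constant $1/2$ is optimal (Theorem~\ref{thm-rate}).
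\item After a change of variables, one fixed HJB equation gives a duality for general measurable costs. For bounded payoffs it covers all bounded costs and all powers of the uniform, H\"older and $L^p$ distances (Section~\ref{sec-gen}).
\end{enumerate}
Since $\mu$ is arbitrary, the linear part of the HJB equation is the generator of $\mu$ in the martingale sense. For an SDE it agrees with Jiang's operator on smooth functionals. We do not claim that our supersolutions have Dupire derivatives in the reference path.

\subsection{Related literature}
Static transport DRO duality is developed in \citet{BM,GK,ZYG}. In discrete time, the passage from causal to bi-causal couplings is due to \citet{BW}, see also \citet{J}. \citet{BL} approximate causal couplings by adapted maps under non-atomicity. Our proof of (b) uses the familiar fact that a delayed drift can be inverted, as in \citet{BD}. The additional step is the treatment of atoms.

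For the Wiener measure, much of the picture is known: the causal cost is a relative entropy \citep{Las}, and control representations hold for Borel payoffs \citep{BD,BLT}. Sensitivities for $\ell(u)=|u|^p$ are computed in \citet{JO}. Continuous-time causal transport with both marginals fixed is studied by discretization in \citet{JL} and analytically in \citet{BBEZ}.

Our HJB equation is a first-order stochastic HJB equation in the sense of \citet{Peng}. The closest result is that of \citet{Qiu}, who shows that the envelopes of regular sub- and supersolutions coincide for Lipschitz data in a Brownian filtration. See \citet{Qiu26} for the second-order case, and \citet{BdF,BDFF} for dual bounds in Brownian control problems. Duality through smooth supersolutions goes back to \citet{FV}. Alternating a pathwise equation with conditional expectations, as we do in Lemma~\ref{lem-lip}, appears in \citet{CS}. The use of Choquet's theorem for transport duality is due to \citet{Kel}. We take its combination with a liminf closure from the superhedging theorem of \citet{BKN}.

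\subsection{Outline}
Section~\ref{sec-pre} collects notation and tools, and Section~\ref{sec-dual} removes the penalty $L$. Section~\ref{sec-disc} treats the recursion and the bi-causal problem. Section~\ref{sec-cont} proves the HJB duality. Section~\ref{sec-gen} extends it to general costs.

\section{Preliminaries}\label{sec-pre}

Let $\cX=C_0([0,T];\R^d)$, with the uniform norm $\|\cdot\|$. We write $x_{\wedge t}$ for the path stopped at $t$, and $\cF_t$ for the $\sigma$-algebra generated by $x\mapsto x_{\wedge t}$. Throughout, $\mu$ is an arbitrary Borel probability measure on $\cX$, and $\infty-\infty=-\infty$. Given $N\ge1$, we put $h=T/N$ and $t_k=kh$, and call $[t_{k-1},t_k]$ the $k$-th block.

We fix a convex $\ell:\R^d\to[0,\infty)$ with $\ell(0)=0$ and $\ell(u)/|u|\to\infty$ as $|u|\to\infty$. Let
\[
I(z)=\int_0^T\ell(\dot z_t)\md t,\qquad c(x,y)=I(y-x),\qquad H_\lambda(q)=\sup_{u\in\R^d}\{q\cdot u-\lambda\ell(u)\},
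\]
where $\lambda>0$, and $I(z)=\infty$ unless $z$ is absolutely continuous. The function $H_\lambda$ is finite and convex, and $H_\lambda(0)=0$. By Tonelli's theorem, $I$ has compact sublevel sets in $\cX$. Hence $\cZ=\{I<\infty\}$ is $\sigma$-compact. The Cameron--Martin cost is $\ell(u)=|u|^2$, for which $H_\lambda(q)=|q|^2/(4\lambda)$.

\subsection{Causal couplings and perturbations}
Let $\mu_{t,x}$ be a regular conditional law of $\mu$ given $\cF_t$, chosen as a Borel function of $(t,x_{\wedge t})$ with $\mu_{T,x}=\delta_x$. To obtain such a version, take refining finite partitions of $\cX$ that generate its Borel sets, condition on the cell containing $x_{\wedge t}$, and pass to the weak limit where it exists, using $\mu$ elsewhere. We write $E_t\xi(x)=\int\xi\md\mu_{t,x}$.

A coupling of $\mu$ and $\nu$, with coordinates $(X,Y)$, is \emph{causal} if $Y_{\wedge t}$ and $X$ are conditionally independent given $X_{\wedge t}$, for every $t$. It is \emph{bi-causal} if this also holds with $X$ and $Y$ exchanged. Causality is equivalent to
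\[
E[\varphi(Y_{\wedge t})\,(\xi-E_t\xi)(X)]=0
\]
for all $t$, all bounded continuous $\varphi$ and all bounded Borel $\xi$. So the set $\Pi_\ca(\mu,*)$ of causal couplings with first marginal $\mu$ is convex. It is weakly closed, because bounded continuous functions are dense in $L^1(\mu)$.

\begin{defn}
Consider a probability space with a filtration $(\cG_t)$ and an adapted process $X\sim\mu$ whose conditional law given $\cG_t$ is $\mu_{t,X}$ for each $t$. A \emph{perturbation} is an adapted process $Z$ with paths in $\cX$ on such a space. It is \emph{admissible} if $E[I(Z)]<\infty$. It is \emph{$N$-simple} if, for each $k$, it has a constant slope on the $k$-th block, which is $\cG_{t_{k-1}}$-measurable and takes finitely many values in $\Q^d$. It is \emph{pure} if moreover this slope is a Borel function of $X_{\wedge t_{k-1}}$. We then write $Z=\zeta(X)$.
\end{defn}

As $Z$ ranges over all perturbations, the laws of $(X,Z)$ are exactly the elements of $\Pi_\ca(\mu,*)$. The same is true of the laws of $(X,X+Z)$.

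\begin{lem}\label{lem-approx}
For every admissible $Z$, there are $N$-simple perturbations $Z^N$ on the same space with $I(Z^N)\le I(Z)+1/N$ and $E\int_0^T|\dot Z^N_t-\dot Z_t|\md t\to0$.
\end{lem}
\begin{proof}
Let $\bar Z^N$ vanish on the first block, and set
\begin{equation}\label{eq-delay}
\bar Z^N_{t_k+sh}=(1-s)Z_{t_{k-1}}+sZ_{t_k},\qquad 1\le k<N,\quad s\in[0,1].
\end{equation}
Its slopes have the required measurability, and $I(\bar Z^N)\le I(Z)$ by Jensen's inequality. Its derivative converges to $\dot Z$ in $L^1(0,T)$ pathwise. The error is at most $2\int|\dot Z|$, which is integrable as $\ell$ is superlinear, so the convergence also holds in mean. Finally, replace slopes outside a large ball by $0$, and round the others to a fine rational net of that ball.
\end{proof}

\subsection{Analytic sets and capacities}
A function $g$ is \emph{upper semi-analytic} if all sets $\{g>r\}$ are analytic. Such functions are universally measurable. The class is stable under sums and under composition with Borel maps \citep[Chapter 7]{BS}. We use the following form of Choquet's theorem \citep[III.28]{DM}.

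\begin{thm}\label{thm-choquet}
Let $S$ be a $\sigma$-compact metric space. Let $\gamma$ be an increasing extended real-valued function on the subsets of $S$, which is continuous along increasing sequences of sets and along decreasing sequences of compact sets. Then $\gamma(A)=\sup\{\gamma(K):K\subseteq A\text{ compact}\}$ for every analytic $A\subseteq S$.
\end{thm}

For functions on $\cX^2$, we write $g\succeq g'$ if $g(x,z)\ge g'(x,z)$ for all $z\in\cZ$ and all $x$ outside a single $\mu$-null set. We call $g$ \emph{minorized} if
\begin{equation}\label{eq-min}
g\succeq-\rho(x)-CI(z)\quad\text{for some }0\le\rho\in L^1(\mu)\text{ and }C>0.
\end{equation}
For upper semi-analytic $g$ that is minorized or bounded above, we set
\[
U_\lambda(g)=\sup_{Z\text{ admissible}}E[g(X,Z)-\lambda I(Z)].
\]

\subsection{Classical fields}
A \emph{field} is a Borel function $w$ on $[0,T]\times\cX^2$ with $w(t,x,z)=w(t,x_{\wedge t},z_{\wedge t})$. Its initial value $w(0)$ is a constant, and its terminal value $w(T)$ is a function on $\cX^2$.

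\begin{defn}
A field $w$, together with a real field $\cA w$ and an $\R^d$-valued field $\nabla w$, is \emph{classical} if:
\begin{enumerate}[(i)]
\item $w$, $\cA w$ and $\nabla w$ are bounded, and continuous in $z$;
\item for each deterministic piecewise linear $z$, the following process is a $(\mu,(\cF_t))$-martingale, with no path regularity required:
\[
w(t,X,z)-\int_0^t\bigl(\cA w(s,X,z)+\nabla w(s,X,z)\cdot\dot z_s\bigr)\md s.
\]
\end{enumerate}
\end{defn}

\begin{rmk}\label{rmk-sde}
Suppose that $\mu$ is the law of a solution of $\md X=b(t,X)\md t+\sigma(t,X)\md B$. Let $w(t,x,z)=W(t,x,x+z)$ with $W(t,x,y)$ of class $C^{1,2}_b$. By the functional It\^o formula \citep{CF}, $w$ is classical with
\[
\nabla w=\nabla_yW,\qquad
\cA w=\mathcal DW+b\cdot(\nabla_x+\nabla_y)W+\tfrac12\operatorname{tr}\bigl(\sigma\sigma^\intercal(\nabla_x+\nabla_y)^2W\bigr),
\]
provided these fields and $w$ are bounded.
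\end{rmk}

\begin{lem}\label{lem-chain}
If $w$ is classical and $Z$ is admissible, then
\[
E[w(T,X,Z)]=w(0)+E\int_0^T\bigl(\cA w(t,X,Z)+\nabla w(t,X,Z)\cdot\dot Z_t\bigr)\md t.
\]
\end{lem}
\begin{proof}
Let $Z$ be $N$-simple. The event that its first $k$ slopes take given values lies in $\cG_{t_{k-1}}$. On this event, $Z$ agrees on $[0,t_k]$ with a deterministic path. The increment over the $k$-th block of the corresponding martingale in (ii) is a function of $X$ annihilated by $E_{t_{k-1}}$, so it has zero mean on that event. Summing over events and blocks proves the identity. The general case follows from Lemma~\ref{lem-approx}, property (i) and dominated convergence.
\end{proof}

\section{A convex duality}\label{sec-dual}

In this section, we prove the version of \citet[Proposition 3.1]{J} that we need.

\begin{asmp}\label{asmp}
\begin{enumerate}[(i)]
\item $L:[0,\infty]\to[0,\infty]$ is convex and non-decreasing, $L(0)=0$, $L$ is finite at some positive point, and $L(\delta)\to\infty$ as $\delta\to\infty$.
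\item $f:\cX\to\R$ is upper semi-analytic, and $g_f(x,z)=f(x+z)$ is minorized.
\end{enumerate}
\end{asmp}

Condition (ii) holds for every $\mu$ if $f$ is upper semi-analytic and bounded below. For the Cameron--Martin cost, $g_f$ is also minorized if $f\ge-C(1+\|\cdot\|^2)$ and $\mu$ has a finite second moment. We write $L^*(\lambda)=\sup_{0\le\delta<\infty}\{\lambda\delta-L(\delta)\}$ and $U(\lambda)=U_\lambda(g_f)$.

\begin{prop}\label{prop-dual}
Under Assumption~\ref{asmp}, $V_\ca=\inf_{\lambda>0}\{L^*(\lambda)+U(\lambda)\}$.
\end{prop}
\begin{proof}
If $\cT_\ca(\mu,\nu)<\infty$, then
\[
E_\nu[f]-L(\cT_\ca(\mu,\nu))\le L^*(\lambda)+E_\nu[f]-\lambda\cT_\ca(\mu,\nu)\le L^*(\lambda)+U(\lambda).
\]
Conversely, the pairs $(\delta,r)=(E[I(Z)],E[f(X+Z)])$ with $Z$ admissible form a convex set, and each satisfies $r-L(\delta)\le V_\ca$. We conclude by the next lemma.
\end{proof}

\begin{lem}\label{lem-sep}
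Let $L$ satisfy Assumption~\ref{asmp}(i). Let $\cC\subseteq[0,\infty)\times(-\infty,\infty]$ be convex and contain a point $(0,r_0)$. Then
\[
\sup_{(\delta,r)\in\cC}\{r-L(\delta)\}=\inf_{\lambda>0}\Bigl\{L^*(\lambda)+\sup_{(\delta,r)\in\cC}\{r-\lambda\delta\}\Bigr\}.
\]
\end{lem}
\begin{proof}
Only ``$\ge$'' needs proof, and we may assume that the left side $v$ is finite. Then $\cC\subseteq\R^2$, since a point with $r=\infty$ could be mixed with $(0,r_0)$ to make $L(\delta)$ finite. The convex set $\{(\delta',r')\in\R^2:r'>v+L(\delta'\vee0)\}$ is disjoint from $\cC$. So there is $(\alpha,\beta)\ne0$ with $\beta r-\alpha\delta\le\beta r'-\alpha\delta'$ for all points of the two sets.

Letting $r'\to\infty$ or $\delta'\to-\infty$ gives $\alpha,\beta\ge0$. Taking $\delta=0<\delta'$ excludes $\beta=0$, so we may take $\beta=1$. Hence $L^*(\alpha)+\sup_\cC\{r-\alpha\delta\}\le v$. This finishes the proof if $\alpha>0$. If $\alpha=0$, let $\lambda\downarrow0$. Since $L$ grows at least linearly, $L^*$ is finite near $0$, and $L^*(\lambda)\to0$ by convexity.
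\end{proof}

\section{Discrete-time approximation and bi-causality}\label{sec-disc}

For $u\in(\Q^d)^N$, let $z^u\in\cX$ have slope $u_k$ on the $k$-th block. For Borel minorized $g$, define $v_N(x,u)=g(x,z^u)$ and
\begin{equation}\label{eq-rec}
v_{k-1}(x,u_{1:k-1})=\sup_{u_k\in\Q^d}\bigl\{E_{t_{k-1}}[v_k(\cdot,u_{1:k})](x)-\lambda h\,\ell(u_k)\bigr\}.
\end{equation}
We set $U^N_\lambda(g)=v_0$. Each step consists of one conditional expectation under $\mu$ and one $d$-dimensional maximization.

\begin{thm}\label{thm-rec}
Let $g$ be Borel and minorized. Then $U^N_\lambda(g)$ is the supremum of $E[g(X,Z)-\lambda I(Z)]$ over $N$-simple perturbations, and pure ones suffice. If $g$ is lower semicontinuous, then $U^N_\lambda(g)\to U_\lambda(g)$.
\end{thm}
\begin{proof}
First restrict the suprema in \eqref{eq-rec} to a finite set $A\ni0$. All negative parts are integrable by \eqref{eq-min}. Since $E[\xi(X)\mid\cG_t]=E_t\xi(X)$, backward induction shows that $v_0$ dominates the value of every $N$-simple perturbation with slopes in $A$. Choosing maximizers successively gives a pure one that attains $v_0$. The first claim follows by monotone convergence as $A\uparrow\Q^d$.

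In particular, $U^N_\lambda(g)\le U_\lambda(g)$. Let $Z$ be admissible and take $Z^N$ from Lemma~\ref{lem-approx}. Then $\|Z^N-Z\|\to0$ in probability, and $g(X,Z^N)\ge-\rho(X)-C(I(Z)+1)$. If $g$ is lower semicontinuous, Fatou's lemma gives $\liminf_N U^N_\lambda(g)\ge E[g(X,Z)-\lambda I(Z)]$.
\end{proof}

\begin{thm}\label{thm-rate}
Let $\ell(u)=|u|^2$, and let $f\in L^1(\mu)$ be $K$-Lipschitz. Then
\[
0\le U(\lambda)-U^N_\lambda(g_f)\le\frac{K^2T}{2\lambda N}.
\]
No constant smaller than $1/2$ works for all $\mu$, $f$ and $N$.
\end{thm}
\begin{proof}
\emph{Step 1.} Put $\kappa=K/(2\lambda)$. Projecting $\dot Z_t$ onto the ball of radius $\kappa$ lowers $f(X+Z)$ by at most $K\int(|\dot Z|-\kappa)^+$. It lowers $\lambda I(Z)$ by at least $2\lambda\kappa\int(|\dot Z|-\kappa)^+$, which is the same amount. So we may assume $|\dot Z|\le\kappa$. Then \eqref{eq-delay} gives
\[
|Z_{t_k+sh}-\bar Z^N_{t_k+sh}|\le\kappa h\bigl((1-s)(1+s)+s^2\bigr)=\kappa h,
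\]
and the same bound holds on the first block. Since $I(\bar Z^N)\le I(Z)$, passing to $\bar Z^N$ loses at most $K\kappa h$. Rounding its slopes loses arbitrarily little. This proves the estimate.

\emph{Step 2.} For sharpness, take $d=1$. Let $\sigma$ be a fair sign, and let $J$ be independent and uniform on $\{1,\dots,N\}$. Put $X=x^{\sigma,J}$, where $x^{\sigma,j}_t=R\sigma(t+(t-t_j)^+)$ and $Rh\ge4\kappa T$. Define $f(x^{\sigma,j}+z)=K\sigma z_{t_j}$ for $\|z\|\le\kappa T$. These balls are at least $2\kappa T$ apart and $|f|\le K\kappa T$ on them. So $f$ is $K$-Lipschitz on their union, and we extend it to $\cX$ with the same constant.

A perturbation with $|\dot Z|\le\kappa$ has value $E\int_0^T(K\sigma\1_{\{t<t_J\}}\dot Z_t-\lambda\dot Z_t^2)\md t$. The choice $Z_t=\kappa\sigma(t\wedge t_J)$ gives $U(\lambda)\ge\frac{K^2h}{4\lambda}\frac{N+1}2$. For an $N$-simple perturbation, we project its slopes as in Step 1 and maximize on each block. The first block contributes nothing, since $E[\sigma]=0$. Therefore
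\[
U^N_\lambda(g_f)\le\frac{K^2h}{4\lambda}\sum_{k=1}^{N-1}\frac{P(J>k)^2}{P(J\ge k)}
=\frac{K^2h}{4\lambda}\Bigl(\frac{N+1}2-2+\frac1N\sum_{i=1}^N\frac1i\Bigr).
\]
The difference is at least $(1-o(1))K^2h/(2\lambda)$ as $N\to\infty$.
\end{proof}

We now compare the two penalizations. A general $L$ requires mixtures of pure perturbations, and a mixture of bi-causal couplings need not be bi-causal. We arrange that the mixing variable can be read from the perturbed path.

\begin{thm}\label{thm-bc}
Under Assumption~\ref{asmp}, if $f$ is lower semicontinuous, then $V_\ca=V_\bc$.
\end{thm}
\begin{proof}
\emph{Step 1.} Clearly $V_\bc\le V_\ca$. By monotone convergence, we may assume that $f$ is bounded above. Let $\cC$ be the convex hull of the points
\[
\bigl(E[I(\zeta(X))],\,E[f(X+\zeta(X))]\bigr),\qquad\zeta\text{ pure}.
\]
Theorem~\ref{thm-rec}, Lemma~\ref{lem-sep} and Proposition~\ref{prop-dual} give $V_\ca=\sup_\cC\{r-L(\delta)\}$. By mixing with $\zeta=0$, we may restrict this supremum to points where $L$ is finite and continuous at $\delta$. Fix such a point $(\delta,r)$, given by $\zeta^1,\dots,\zeta^n$ with weights $\alpha_1,\dots,\alpha_n$. It suffices to construct a sequence of bi-causal couplings with asymptotic cost at most $\delta$ and asymptotic payoff at least $r$.

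Fix a unit vector $e$. For small $a>0$, put
\[
\zeta^{i,a}_t(x)=\zeta^i_{(t-2a)^+}(x)+a\,i\,\min\{(t-a)^+,a\}\,e,\qquad
\xi_i(x)=\bigl(I(\zeta^{i,a}(x)),f(x+\zeta^{i,a}(x))\bigr).
\]
Then $I(\zeta^{i,a})\le I(\zeta^i)+a\,\ell(aie)$, and $\zeta^{i,a}\to\zeta^i$ uniformly as $a\to0$. By Fatou's lemma, the point $(\delta_a,r_a)=\sum_i\alpha_iE_\mu[\xi_i]$ satisfies $\limsup\delta_a\le\delta$ and $\liminf r_a\ge r$. We will realize $(\delta_a,r_a)$ by a bi-causal coupling, for all but countably many $a$.

\emph{Step 2.} Let $p_t(x)=\mu\{x':x'_{\wedge t}=x_{\wedge t}\}$, which is non-increasing in $t$. Choose $a$ to be a continuity point of $t\mapsto\int p_t\md\mu$. Then $p_{a+}=p_a$ $\mu$-a.s. The set $B=\{p_a>0\}$ is a countable union of atoms $B_j$ of $\cF_a$. Pick $x^j\in B_j$ with $p_{a+}(x^j)=\mu(B_j)$. As $t\downarrow a$, the sets $\{x:x_{\wedge t}=x^j_{\wedge t}\}$ increase to a subset of $B_j$ of full measure. Hence
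\begin{equation}\label{eq-germ}
\text{for $\mu$-a.e.\ $x\in B_j$, there is $t>a$ with $x=x^j$ on $[0,t]$.}
\end{equation}

\emph{Step 3.} Off $B$, the restriction of $\mu$ to $\cF_a$ is non-atomic. By Lyapunov's theorem, a non-atomic finite-dimensional vector measure has convex range. So $B^c$ has an $\cF_a$-measurable partition $A_1,\dots,A_n$ with $E_\mu[\1_{A_i}\xi_i]=\alpha_iE_\mu[\1_{B^c}\xi_i]$.

Let $\theta'$ be independent of $X$ with law $(\alpha_i)$, and let $\cG_t=\sigma(X_{\wedge t},\theta')$. Put $\theta=i$ on $\{X\in A_i\}$ and $\theta=\theta'$ on $\{X\in B\}$. Then $Z=\zeta^{\theta,a}(X)$ is a perturbation with cost $\delta_a$ and payoff $r_a$.

\emph{Step 4.} Let $Y=X+Z$, so that $Y=X$ on $[0,a]$. Off $B$, the index $\theta$ is a function of $Y_{\wedge a}$. On $\{X\in B_j\}=\{Y\in B_j\}$, property \eqref{eq-germ} gives
\[
a\theta e=\lim_{s\downarrow a}\frac{Y_s-x^j_s}{s-a}\quad\text{a.s.}
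\]
Thus $\theta$ is a.s.\ a Borel function of $Y_{\wedge t}$, for every $t>a$. Moreover, $Z_s$ is a function of $\theta$ and $X_{\wedge(s-2a)^+}$. So we can recover $X=Y-Z$ successively on intervals of length $2a$. It follows that $X_{\wedge t}$ is a.s.\ a Borel function of $Y_{\wedge t}$ for every $t$, and the coupling is bi-causal.
\end{proof}

\begin{exam}
Theorem~\ref{thm-bc} fails for upper semicontinuous $f$. Take $d=1$, $T=2$, $\ell(u)=u^2$ and $L=\infty\1_{(1,\infty]}$. Let $X_t=\sigma t$ for a fair sign $\sigma$, and let $f=\1_A$, where $A$ consists of the two paths $\pm(t-1)^+$. The choice $Y_t=\sigma(t-1)^+$ has cost $1$, so $V_\ca=1$.

Consider a bi-causal coupling with $P(Y\in A)\ge3/4$. Given the event $\{Y_{\wedge1}=0\}$, the sign $\sigma$ is independent of $Y$ and takes each value with probability at least $1/3$. On $\{Y\in A\}$ the cost is $1$ if the signs agree and $5$ otherwise. The expected cost is therefore at least $\frac34(1+\frac43)=\frac74$. Hence $V_\bc\le3/4$.
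\end{exam}

\section{Continuous-time results}\label{sec-cont}

We fix $\lambda>0$ and consider the HJB equation
\begin{equation}\label{eq-hjb}
\cA w+H_\lambda(\nabla w)=0\quad\text{on }[0,T)\times\cX^2.
\end{equation}
For an SDE and the Cameron--Martin cost, Remark~\ref{rmk-sde} shows that this is the equation of \citet[Theorem 5.1]{J} in the variable $z=y-x$.

\begin{defn}
A classical field is a \emph{classical supersolution} if \eqref{eq-hjb} holds with ``$\le$'', and a \emph{classical subsolution} if it holds with ``$\ge$''. Let $\sS_\lambda$ be the set of classical supersolutions. The set $\oS_\lambda$ of \emph{generalized supersolutions} is the smallest set of $[-\infty,\infty]$-valued fields that contains $\sS_\lambda$ and has the following property: if $w_n\in\oS_\lambda$ and all $w_n(T)$ satisfy \eqref{eq-min} with the same $\rho$ and $C$, then $\liminf_nw_n\in\oS_\lambda$.
\end{defn}

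These definitions involve only $\mu$ and deterministic paths $z$. They make no reference to couplings.

\begin{thm}\label{thm-main}
Let $\mu$ be any Borel probability measure on $\cX$.
\begin{enumerate}[(i)]
\item If $g$ is upper semi-analytic and minorized, then
\[
U_\lambda(g)=\min\{w(0):w\in\oS_\lambda,\ w(T)\succeq g\}.
\]
\item If $g$ is upper semicontinuous and bounded above, then
\[
U_\lambda(g)=\inf\{w(0):w\in\sS_\lambda,\ w(T)\succeq g\}.
\]
\item If $g$ is lower semicontinuous and bounded below, then
\[
U_\lambda(g)=\sup\{w(0):w\text{ is a classical subsolution},\ g\succeq w(T)\}.
\]
\end{enumerate}
In particular, under Assumption~\ref{asmp},
\[
V_\ca=\inf\{L^*(\lambda)+w(0):\lambda>0,\ w\in\oS_\lambda,\ w(T)\succeq g_f\},
\]
and this equals $V_\bc$ if $f$ is lower semicontinuous.
\end{thm}

\begin{rmk}
For bounded continuous $g$, parts (ii) and (iii) say that the upper and lower Perron envelopes of \eqref{eq-hjb} coincide. Since $\mu$ is arbitrary, this also applies on $[t,T]$ to the conditional law $\mu_{t,x}$, with the past of $(x,z)$ frozen. So it determines the whole value function. A classical solution, when there is one, is both a sub- and a supersolution, and hence has initial value $U_\lambda(g)$.
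\end{rmk}

We need two lemmas. The first gives a smooth substitute for the uniform norm. It is a deterministic version of the martingales of \citet{AY}.

\begin{lem}\label{lem-gauge}
For $\eps>0$, there are continuous non-anticipative functions $\psi(t,z)\in[0,1]$ and $\nabla\psi(t,z)\in\R^d$ such that $|\nabla\psi|\le8\sqrt\psi/\eps$, $\psi(t,z)=1$ whenever $\|z_{\wedge t}\|\ge\eps$, and
\[
\psi(t,z)=\int_0^t\nabla\psi(s,z)\cdot\dot z_s\md s\quad\text{for absolutely continuous }z.
\]
\end{lem}
\begin{proof}
The function $\chi(v)=1-((1-|v|^2/\eps^2)^+)^2$ is $C^1$ and satisfies $|\nabla\chi|\le4\sqrt\chi/\eps$. With $r_t=\chi(z_t)$ and $m_t=\max_{s\le t}r_s$, put
\[
\psi(t,z)=m_t^2+2(1-m_t)r_t,\qquad\nabla\psi(t,z)=2(1-m_t)\nabla\chi(z_t).
\]
Since $0\le r\le m\le1$, we have $r\le\psi\le1$, and $\psi=1$ when $m=1$. Since $(m-r)\md m=0$, we have $\md\psi=2(1-m)\md r$.
\end{proof}

The second lemma is the main construction. Its proof is at the end of the section.

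\begin{lem}\label{lem-lip}
If $g$ is bounded and Lipschitz, then $\inf\{w(0):w\in\sS_\lambda,\ w(T)\ge g\}\le U_\lambda(g)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For any function $g$, write $D(g)=\inf\{w(0):w\in\oS_\lambda,\ w(T)\succeq g\}$. The constant $+\infty$ belongs to $\oS_\lambda$, so this set is not empty.

\emph{Step 1. Weak duality.} For $w\in\sS_\lambda$, Lemma~\ref{lem-chain} gives
\begin{equation}\label{eq-weak}
E[w(T,X,Z)-\lambda I(Z)]\le w(0)\quad\text{for all admissible }Z.
\end{equation}
By Fatou's lemma, the fields that have a minorized terminal value and satisfy \eqref{eq-weak} are stable under the limits defining $\oS_\lambda$. So every $w\in\oS_\lambda$ has both properties, and $U_\lambda\le D$.

\emph{Step 2. Continuity from above.} Let $g_n\downarrow g$, where each $g_n:\cX^2\to[-\infty,\infty)$ is upper semicontinuous and bounded above. We claim that $U_\lambda(g_n)\downarrow U_\lambda(g)$. We may assume that $v=\lim_nU_\lambda(g_n)$ is finite. Let $\pi_n$ be the law of $(X,Z)$ for a $1/n$-optimizer of $U_\lambda(g_n)$. Then $E_{\pi_n}[I(Z)]$ is bounded, so $(\pi_n)$ is tight. Let $\pi\in\Pi_\ca(\mu,*)$ be a limit point. By the portmanteau theorem, $E_\pi[I(Z)]<\infty$ and $E_\pi[g_k-\lambda I]\ge v$ for each $k$. Letting $k\to\infty$ proves the claim.

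Every upper semicontinuous function that is bounded above is a decreasing limit of bounded Lipschitz functions. The claim, Lemma~\ref{lem-lip} and Step 1 therefore prove (ii), also when $g$ takes the value $-\infty$.

\emph{Step 3. Proof of (i).} By the Vitali--Carath\'eodory theorem, we may take $\rho:\cX\to[0,\infty]$ in \eqref{eq-min} to be lower semicontinuous. Then $\underline g=-\rho-CI$ is upper semicontinuous. Choose a $\sigma$-compact $\cX_0\subseteq\{\rho<\infty\}$ of full measure with $g\ge\underline g$ on $\cX_0\times\cZ$. For a subset $A$ of $S=\cX_0\times\cZ\times[0,\infty)$, define
\[
\varphi_A(x,z)=\sup\bigl(\{0\}\cup\{r:(x,z,r)\in A\}\bigr),\qquad\gamma(A)=D(\underline g+\varphi_A).
\]
The set function $\gamma$ is increasing, and $\gamma\ge-E_\mu[\rho]$ by Step 1.

Let $A_n\uparrow A$. Pick $w_n\in\oS_\lambda$ with $w_n(T)\succeq\underline g+\varphi_{A_n}$ and $w_n(0)\le\gamma(A_n)+1/n$. Then $w=\liminf_nw_n$ lies in $\oS_\lambda$, and $w(T)\succeq\underline g+\varphi_A$. Hence $\gamma(A_n)\uparrow\gamma(A)$.

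If $K$ is compact, then $\varphi_K$ is bounded and upper semicontinuous. So $\gamma(K)=U_\lambda(\underline g+\varphi_K)$ by (ii) and Step 1. If compact sets $K_n$ decrease to $K$, then $\varphi_{K_n}\downarrow\varphi_K$, and Step 2 gives $\gamma(K_n)\downarrow\gamma(K)$.

We apply Theorem~\ref{thm-choquet} to the analytic set $A=\{(x,z,r)\in S:r<(g-\underline g)(x,z)\}$. Since $\underline g+\varphi_A=g$ on $\cX_0\times\cZ$, we obtain
\[
D(g)=\gamma(A)=\sup_{K\subseteq A\text{ compact}}U_\lambda(\underline g+\varphi_K)\le U_\lambda(g).
\]
The liminf of a minimizing sequence attains $D(g)$, because $g$ is minorized.

\emph{Step 4. Subsolutions give lower bounds.} Let $w$ be a classical subsolution with $g\succeq w(T)$. Let $u^*(q)$ be the maximizer of least norm in $H_\lambda(q)$. This map is Borel and locally bounded. Define $Z^n$ successively on intervals of length $1/n$ by
\[
\dot Z^n_t=u^*(q^n_t),\qquad q^n_t=\nabla w(t,X,Z^n_{\wedge(t-1/n)^+}).
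\]
These perturbations are uniformly Lipschitz. Since $H_\lambda$ is locally Lipschitz, Lemma~\ref{lem-chain} gives a constant $C'$ such that
\[
U_\lambda(g)\ge E[w(T,X,Z^n)-\lambda I(Z^n)]\ge w(0)-C'E\int_0^T|\nabla w(t,X,Z^n)-q^n_t|\md t.
\]
For each $(t,x)$, the map $\nabla w(t,x,\cdot)$ is uniformly continuous on the compact set of paths with a given Lipschitz constant. So the last term tends to $0$ by dominated convergence.

\emph{Step 5. Construction of subsolutions.} In (iii), $g$ is an increasing limit of bounded Lipschitz functions. By monotone convergence, we may assume that $|g|\le M$ and that $g$ is $K$-Lipschitz. Let $\zeta$ be pure, with right derivative $\dot\zeta$, and put $\xi(x)=g(x,\zeta(x))-\lambda I(\zeta(x))$. Define
\[
w(t,x,z)=E_t\xi(x)+\lambda\int_0^t\ell(\dot\zeta_s(x))\md s-K\eps-2M\psi(t,z-\zeta(x)).
\]
By Lemma~\ref{lem-gauge}, $w(T)\le g$, and $w$ is classical with
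\[
\nabla w=-2M\nabla\psi(t,z-\zeta(x)),\qquad\cA w=\lambda\ell(\dot\zeta_t)-\nabla w\cdot\dot\zeta_t\ge-H_\lambda(\nabla w).
\]
As $w(0)=E_\mu[\xi]-K\eps$, Theorem~\ref{thm-rec} completes the proof of (iii). The final assertions follow from Proposition~\ref{prop-dual} and Theorem~\ref{thm-bc}.
\end{proof}

In the following examples, $\ell(u)=|u|^2$.

\begin{exam}\label{ex-kink}
A smooth solution need not exist. Let $X=(B,0)$, with $B$ a scalar Brownian motion, and let $f(y)=-\cos y^{(2)}_T$. These data satisfy Assumptions 5.1 and 5.2 of \citet{J}. The value function is
\[
\max_{v\in\R}\bigl\{-\cos(y^{(2)}_t+v)-\lambda v^2/(T-t)\bigr\}.
\]
If $T-t>2\lambda$ and $y^{(2)}_t=0$, there are two maximizers $\pm v\ne0$, so the value function has a kink.
\end{exam}

\begin{exam}
The semicontinuity in (ii) cannot be dropped, so the closure in (i) is needed. Let $\mu$ be the Wiener measure and $f=\1_O$, where $O$ is open and dense with $\mu(O)<1$. The relative entropy of the law of $X+Z$ with respect to $\mu$ is at most $E[I(Z)]/2$ \citep{Las}. Hence $U(\lambda)\le2\lambda\log E_\mu[e^{f/(2\lambda)}]<1$. If $w\in\sS_\lambda$ and $w(T)\succeq g_f$, then $w(T)\succeq1$ by continuity in $z$, and so $w(0)\ge1$.

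The semicontinuity in (iii) and in Theorem~\ref{thm-rec} cannot be dropped either. Let $\mu=\delta_0$ and $f=\1_{\{z^0\}}$, where $z^0$ is not piecewise linear and $\lambda I(z^0)<1$. Then $U(\lambda)>0$, while the recursion and the supremum over subsolutions both give $0$.
\end{exam}

\begin{exam}
The lower bound in (i) cannot be replaced by $\mu$-integrability. Let $d=1$, $T=2$ and $X_t=\xi\sqrt{(t-1)^+}$, with $\xi$ uniform on $[0,1]$. The function $q(y)=\limsup_n\sqrt n\,(y_{1+1/n}-y_1)$ satisfies $q(X+z)=\xi$ for all $z\in\cZ$. Put
\[
f(y)=\1_{\{0<y_1\le1\}}\bigl(1-y_1^{-1}\1_{\{q(y)\le y_1\}}\bigr).
\]
For admissible $Z$, the variable $Z_1$ is independent of $\xi$. Hence $E[f(X+Z)]=0$ and $U(\lambda)=0$. If $w\in\oS_\lambda$ and $w(T)\succeq g_f$, then $w(T)$ satisfies \eqref{eq-min} for some $\rho$ and $C$. Applying \eqref{eq-weak} to $Z_t=s(t\wedge1)$ gives
\[
w(0)\ge1-s-E[\rho(X)\1_{\{\xi\le s\}}]-(C+\lambda)s^2,
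\]
which tends to $1$ as $s\downarrow0$.
\end{exam}

\begin{proof}[Proof of Lemma~\ref{lem-lip}]
Let $g$ be $K$-Lipschitz with $|g|\le M$ and $M\ge1$. Fix $\eps\in(0,1)$. The number $N$ will be chosen in Step 3. For $a\in(\R^d)^N$, put $|a|=\sum_k|a_k|$, and let $[a]$ be the piecewise linear path with increment $a_k$ on the $k$-th block. We write $a+_kb$ for the result of adding $b\in\R^d$ to the $k$-th entry of $a$.

\emph{Step 1. A recursion that looks one block ahead.} Let $W_N(x,a)=g(x,[a])$. For $k=N,\dots,1$ and $t\in[t_{k-1},t_k]$, define
\begin{align*}
\Phi_k(t,x,a)&=\sup_{u\in\R^d}\bigl\{W_k(x,a+_k(t_k-t)u)-\lambda(t_k-t)\ell(u)\bigr\},\\
W_{k-1}(\cdot,a)&=E_{t_{k-1}}\Phi_k(t_{k-1},\cdot,a).
\end{align*}
These functions are bounded by $M$ and $K$-Lipschitz in $a$. Choose $R$ such that $\lambda\ell(u)\ge K|u|$ for $|u|\ge R$. The supremum may then be restricted to rational $u$ with $|u|\le R$. So $\Phi_k$ is Borel, $\cF_{t_k}$-measurable in $x$, and uniformly Lipschitz in $t$.

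Choose successively $\cF_{t_k}$-measurable rational $u_k(x)$, with $|u_k|\le R$, that are $\eta/N$-optimal in $\Phi_k(t_{k-1},x,(hu_1,\dots,hu_{k-1},0,\dots,0))$. By telescoping, $\zeta=[hu]$ satisfies
\[
E_\mu[g(X,\zeta)-\lambda I(\zeta)]\ge W_0(0)-\eta,
\]
where $W_0(0)$ is the value of $W_0$ at $a=0$. The delayed path $\zeta_{(\cdot-h)^+}$ is adapted, costs no more than $\zeta$, and lies within $Rh$ of it. Letting $\eta\to0$, we get
\begin{equation}\label{eq-W0}
W_0(0)\le U_\lambda(g)+KRh.
\end{equation}

\emph{Step 2. Smoothing.} Let a tilde denote convolution in $a$ with a fixed smooth probability density supported in $\{|a|\le\eps\}$. For $t\in[t_{k-1},t_k)$, let $\Psi_k$ be the convolution of the bounded Borel function
\[
\liminf_{n\to\infty}n\bigl(\Phi_k(t+1/n,x,a)-\Phi_k(t,x,a)\bigr),
\]
and let $G_k=\nabla_{a_k}\widetilde\Phi_k$. Both are bounded and uniformly Lipschitz in $a$, and $G_k$ is Lipschitz in $t$. By Fubini's theorem, $\widetilde\Phi_k$ is a primitive of $\Psi_k$ in $t$.

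Put $a(t,z)=(z_{t\wedge t_j}-z_{t\wedge t_{j-1}})_{j\le N}$. For piecewise linear $z$, these regularity properties give the chain rule
\begin{equation}\label{eq-path}
\md\widetilde\Phi_k(t,x,a(t,z))=\bigl(\Psi_k(t,x,a(t,z))+G_k(t,x,a(t,z))\cdot\dot z_t\bigr)\md t
\end{equation}
on the $k$-th block. By convexity of $\ell$,
\[
\Phi_k(t+s,x,a+_ksu)\le\Phi_k(t,x,a)+\lambda s\,\ell(u),\qquad0\le s\le t_k-t.
\]
This inequality passes to $\widetilde\Phi_k$. Taking $s=1/n\to0$ and using Fatou's lemma, we obtain
\begin{equation}\label{eq-ineq}
\Psi_k+G_k\cdot u\le\lambda\ell(u)\quad\text{for all }u\in\R^d.
\end{equation}
For $t\in[t_{k-1},t_k)$, define
\[
(w^1,\cA w^1,\nabla w^1)(t,x,z)=E_t\bigl[(\widetilde\Phi_k,\Psi_k,G_k)(t,\cdot,a(t,z))\bigr](x),
\]
and put $w^1(T,x,z)=\widetilde W_N(x,a(T,z))$. At each grid time,
\[
w^1(t_k,x,z)=\widetilde W_k(x,a(t_k,z))=\widetilde\Phi_k(t_k,x,a(t_k,z)).
\]
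So taking conditional expectations in \eqref{eq-path} gives the martingale property on each closed block, and $w^1$ is classical. Inequality \eqref{eq-ineq} is preserved by $E_t$, so $w^1\in\sS_\lambda$. Moreover, $|w^1|\le M$ and $w^1(0)\le W_0(0)+K\eps$.

Write $z^{(k)}_t=z_{t\wedge t_k}-z_{t\wedge t_{k-1}}$, and call $z$ \emph{slow} if $\|z^{(k)}\|<\eps$ for all $k$. A slow path satisfies $\|z-[a(T,z)]\|\le2\eps$. Therefore
\begin{equation}\label{eq-slow}
w^1(T,x,z)\ge g(x,z)-3K\eps\quad\text{for slow }z.
\end{equation}

\emph{Step 3. A barrier for the remaining paths.} Let $B=2M/\eps$. Since $H_\lambda$ is continuous and vanishes at $0$, there is $\kappa>0$, independent of $N$, such that
\[
H_\lambda(q)\le1+\kappa Bs\quad\text{whenever }s\in[0,1]\text{ and }|q|\le16B\sqrt s/\eps.
\]
Now choose $N$ with $\kappa h\le1$ and $KRh\le\eps$. With $\psi$ from Lemma~\ref{lem-gauge}, set
\[
w^2(t,z)=T-t+B\sum_{k=1}^N\bigl(1+\kappa(t_k-t)^+\bigr)\psi(t,z^{(k)}).
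\]
On the $k$-th block only the $k$-th summand changes. Writing $s=\psi(t,z^{(k)})$, we see that $w^2$ is classical, with $\cA w^2=-1-\kappa Bs$ and $|\nabla w^2|\le16B\sqrt s/\eps$ there. Thus $w^2\in\sS_\lambda$. Also $w^2\ge0$, $w^2(0)=T$, and $w^2(T,z)\ge B$ if $z$ is not slow.

Since $H_\lambda$ is convex, the field
\[
w=(1-\eps)w^1+\eps w^2+(3K+M)\eps
\]
belongs to $\sS_\lambda$. For slow $z$, we have $w(T)\ge g$ by \eqref{eq-slow}. For all other $z$, we have $w(T)\ge-M+\eps B=M\ge g$. Finally, \eqref{eq-W0} gives $w(0)\le U_\lambda(g)+(1+4K+2M+T)\eps$.
\end{proof}

\section{Extension to general costs}\label{sec-gen}

Theorem~\ref{thm-main}(i) requires no continuity of the payoff, so we may change variables measurably. Define $\Theta:\cX\to\cX$ by
\[
\Theta(y)_t=\int_0^t\frac{y_s}{1+|y_s|}\md s.
\]
This map is continuous, and $\Theta(y)_{\wedge t}$ and $y_{\wedge t}$ determine each other. In this section we take $\ell(u)=((|u|-1)^+)^2$, so that $I\circ\Theta=0$. Then $\oS=\oS_1$ is the set of generalized supersolutions of
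\[
\cA w+|\nabla w|+\tfrac14|\nabla w|^2=0.
\]
For a function $G$ on $\cX^2$, let $\mathbf D(G)$ be the infimum of $w(0)$ over all $w\in\oS$ such that $w(T,x,\Theta(y))\ge G(x,y)$ for all $y$ and all $x$ outside a $\mu$-null set.

\begin{thm}\label{thm-gen}
For every upper semi-analytic $G:\cX^2\to[-\infty,\infty]$,
\[
\mathbf D(G)=\lim_{n\to\infty}\ \sup_{\pi\in\Pi_\ca(\mu,*)}E_\pi[G\vee(-n)].
\]
\end{thm}
\begin{proof}
Write $G_n=G\vee(-n)$. Let $w$ be feasible for $\mathbf D(G)$, and let $w(T)$ satisfy \eqref{eq-min} with $\rho$. Then $G_n(x,y)\le w(T,x,\Theta(y))+(\rho(x)-n)^+$. Applying \eqref{eq-weak} to $Z=\Theta(Y)$ and letting $n\to\infty$ proves ``$\ge$''.

For the converse, fix $n$. Put $g(x,\Theta(y))=G_n(x,y)$, and $g(x,z)=-n$ for $z\notin\Theta(\cX)$. This function is upper semi-analytic, so $\mathbf D(G)\le U_1(g)$ by Theorem~\ref{thm-main}(i). It remains to show that $E[g(X,Z)]\le\sup_\pi E_\pi[G_n]$ for every perturbation $Z$.

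Let $K\subseteq\cX$ be compact and non-empty. Define
\[
\tau=\max\{t:Z_{\wedge t}=\Theta(y)_{\wedge t}\text{ for some }y\in K\},\qquad Y=y_{\wedge\tau},
\]
where $y\in K$ is any witness at time $\tau$. By compactness, the maximum is attained and is an upper semicontinuous function of $Z$. The time $t\wedge\tau$ is determined by $Z_{\wedge t}$, and $Y_t$ is recovered from the left derivative of $Z$ at $t\wedge\tau$, with $Y_t=0$ if that time is $0$. So $Y$ is adapted, and the law of $(X,Y)$ is causal. Since $\Theta(Y)=Z$ on $\{Z\in\Theta(K)\}$,
\[
E[G_n(X,Y)+n]\ge E\bigl[(g(X,Z)+n)\1_{\{Z\in\Theta(K)\}}\bigr].
\]
By the Lusin--Suslin theorem, $\Theta$ is a Borel isomorphism onto a Borel set. By inner regularity, there are increasing compact sets $K_j$ such that the events $\{Z\in\Theta(K_j)\}$ exhaust $\{Z\in\Theta(\cX)\}$ up to a null set. Monotone convergence completes the proof.
\end{proof}

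The truncation disappears when the cost can be capped without anticipation.

\begin{asmp}\label{asmp-cap}
The cost $c:\cX^2\to[0,\infty]$ is lower semi-analytic and vanishes on the diagonal. For all large $k$, there is a Borel non-anticipative map $\Gamma_k:\cX^2\to\cX$ such that $c(x,\Gamma_k(x,y))\le k+1$, and $\Gamma_k(x,y)=y$ whenever $c(x,y)\le k$.
\end{asmp}

\begin{rmk}
For a bounded cost, take $\Gamma_k(x,y)=y$. Next, let $c(x,y)=J(y-x)$, where $J$ is lower semicontinuous, $J(0)=0$ and $J(z_{\wedge t})\le J(z)$. Then stop $z=y-x$ at $\max\{t:J(z_{\wedge t})\le k\}$. This covers powers of the uniform, H\"older and $p$-variation norms. For a power of the $L^p$ norm, follow $z$ until the accumulated cost is about to exceed $k$, and then return to $0$ along a sufficiently steep line.
\end{rmk}

\begin{thm}
Let $L$ satisfy Assumption~\ref{asmp}(i), let $c$ satisfy Assumption~\ref{asmp-cap}, and let $f$ be bounded and upper semi-analytic. Then, for every $\mu$, the causal DRO problem with cost $c$ has value
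\[
V_\ca=\inf_{\lambda>0}\{L^*(\lambda)+\mathbf D(f-\lambda c)\},
\]
where $f-\lambda c$ denotes the function $(x,y)\mapsto f(y)-\lambda c(x,y)$.
\end{thm}
\begin{proof}
Let $U(\lambda)=\sup_{\pi\in\Pi_\ca(\mu,*)}E_\pi[f-\lambda c]$. The proof of Proposition~\ref{prop-dual} uses only the convexity of $\Pi_\ca(\mu,*)$ and the existence of a coupling of zero cost. So it gives $V_\ca=\inf_{\lambda>0}\{L^*(\lambda)+U(\lambda)\}$ here as well. Theorem~\ref{thm-gen} gives $U(\lambda)\le\mathbf D(f-\lambda c)$.

Let $|f|\le M$. For $n\ge M+\lambda k$, we have $(f-\lambda c)\vee(-n)\le f-\lambda(c\wedge k)$. Hence
\[
\mathbf D(f-\lambda c)\le\sup_{\pi\in\Pi_\ca(\mu,*)}E_\pi[f-\lambda(c\wedge k)].
\]
By comparison with the identity coupling, we may restrict this supremum to couplings with $\pi(c>k)\le2M/(\lambda k)$. Replace $Y$ by $\Gamma_k(X,Y)$. This preserves causality and changes nothing on $\{c\le k\}$. On $\{c>k\}$, the new value of $f-\lambda c$ is at least the old value of $f-\lambda(c\wedge k)$ minus $2M+\lambda$. Therefore
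\[
\mathbf D(f-\lambda c)\le U(\lambda)+\frac{2M(2M+\lambda)}{\lambda k},
\]
and we let $k\to\infty$.
\end{proof}

\end{document}
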